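\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\title{Prescribing residual finiteness growth with wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\maketitle

\begin{abstract}
Bradford \cite{Brad} proved that every sufficiently fast and
sufficiently regular function is strongly equivalent to the
residual finiteness growth of a finitely generated group.
We give a short proof, using an explicit subgroup of a product of
wreath products $\Alt(5) \wr \mathbb{Z}/m$.
The only substantial fact we quote is that $\Alt(5)$ is simple.
The argument applies to functions of at least exponential growth,
a wider range than before, and it also gives Bradford's theorems on
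full residual finiteness growth and on the divisibility function
under weaker hypotheses.
\end{abstract}

\section{Introduction}

Let $G$ be a group with a finite generating set $S$, and suppose that
$G$ is \emph{residually finite}, so that each nontrivial element
survives in a finite quotient.
The \emph{residual finiteness growth function} $\mathcal{F}_G^S$
of Bou-Rabee \cite{BouRab} records how large these quotients
have to be for elements of a given word length.
Bou-Rabee and Seward \cite{BoRaSewa} showed that $\mathcal{F}_G^S$
can exceed any given function, and Bradford \cite{Brad}
refined their construction so as to prescribe $\mathcal{F}_G^S$
up to a linear change of variable.
The purpose of this note is to give a simpler proof of
Bradford's theorem, in the following form.

\begin{thm} \label{MainRFG}
Suppose that the nondecreasing function
$F : \mathbb{N} \rightarrow \mathbb{N}$ has these two properties:
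\begin{itemize}
\item[(a)] For some $c>0$, we have $F(n) \geq \exp(cn)$
for all sufficiently large $n$;
\item[(b)] For some $C_1,C_2>1$, we have
$F(n)^{C_1} \leq F(C_2 n)$ for all $n$.
\end{itemize}
Then there are a residually finite group $G$, a finite generating
set $S$ of $G$ and a constant $C$ such that
\begin{equation*}
F(n) \leq \mathcal{F}_G^S(n) \leq F(Cn)
\quad \text{for all } n \in \mathbb{N}.
\end{equation*}
\end{thm}

Theorem 1.1 of \cite{Brad} assumes (b), together with the bound
$F(n) \geq \exp(cn\log(n)^2\log\log(n)^{1+\epsilon})$,
which implies (a). It is therefore a special case of
Theorem \ref{MainRFG}.
For an estimate that requires neither (a) nor (b),
see Theorem \ref{MainTech}.

The same groups deal with the two other invariants treated in
\cite{Brad}, namely the \emph{full residual finiteness growth}
$\mathcal{R}_G^S$ of Bou-Rabee and McReynolds \cite{BoRaMcR}
and the \emph{divisibility function} $\mathcal{D}_G^S$.

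\begin{thm} \label{MainFull}
In Theorem \ref{MainRFG} one may require in addition that
$\mathcal{F}_G^S(n) \leq \mathcal{R}_G^S(n) \leq F(Cn)$ for all $n$.
\end{thm}

\begin{thm} \label{MainDiv}
Let $f : \mathbb{N} \rightarrow \mathbb{N}$ be nondecreasing.
Suppose that for some $c>0$ and $C_1,C_2>1$ we have
$f(n) \geq cn$ and $C_1 f(n) \leq f(C_2 n)$ for all $n$.
Then there are a residually finite group $G$, a finite generating
set $S$ of $G$ and a constant $C$ such that
$f(n) \leq \mathcal{D}_G^S(n) \leq f(Cn)$ for all $n$.
\end{thm}

In \cite{Brad} the conclusion of Theorem \ref{MainFull} is obtained
under the hypothesis $F(n)^n \leq F(Cn)$, which implies (a) and (b)
unless $F \equiv 1$. That of Theorem \ref{MainDiv} is obtained for
$f(n) \geq cn\log(n)\log\log(n)^{1+\epsilon}$.

Since \cite{Brad} appeared, Vandeputte \cite{VanConj} has used
Bradford's groups in work on prescribing conjugacy separability growth.
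Darbinyan \cite{Darb} has realized every nondecreasing
$F(n) \geq \exp(\epsilon n \log n)$ by a solvable group,
without assuming (b), up to constant factors in both the argument
and the value. This yields a second proof of Bradford's theorem.
It goes through a presentation, a normal form and a criterion for
residual finiteness for certain subgroups of iterated
unrestricted wreath products.
Our groups are not solvable, but a small variation on them recovers
the rest of Darbinyan's statement, for all $F$ satisfying (a)
(Remark \ref{NoRegRmrk}).

We keep the strategy of \cite{BoRaSewa,Brad}.
The group $G$ lies in a product of finite groups.
A short commutator supported on one factor gives the lower bound,
and the upper bound holds because short words cannot tell the
large factors apart. Two choices make this easy to carry out.
First, we use one factor for each \emph{dyadic} scale $2^k$,
which suffices because the variable may be rescaled.
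The congruence conditions that isolate a factor then hold by
comparing powers of $2$, whereas in \cite{Brad} they are arranged
by an inductive sieve.
Second, the factors are groups $\Alt(5) \wr \mathbb{Z}/m$
in place of alternating groups of prime degree.
These are visibly generated by the chosen elements, and their
orders are easily matched to $F$. So we have no need of
Bertrand's postulate, Jordan's theorem or Stirling's formula.

Groups of the shape we use are known from the study of random walks.
Brieussel \cite{Brie} considered diagonal products of wreath products
with dihedral lamps, generated by a shift and two lamps placed far
apart, and the construction was developed by Brieussel and
Zheng \cite{BrieZhen}. Lemma \ref{LocalLem} is Brieussel's
observation on balls in such groups, with a different lamp group.
The device of placing elements at sparse positions and extracting
them by commutators goes back to the embedding theorems of
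B.H. and H. Neumann \cite{NeumNeum} and Wilson \cite{Wils},
and $3$-adic valuations play a related part in
Vandeputte's work on Hall's groups \cite{VanHall}.
What we add is the choice of lamp group and parameters,
and the application to residual finiteness growth.

\subsection*{Notation}

We take $\mathbb{N} = \lbrace 1,2,\ldots \rbrace$ and, as in \cite{Brad},
read $F(x)$ as $F(\lceil x \rceil)$ for real $x>0$.
The identity of a group is $e$, and $[g,h]=g^{-1}h^{-1}gh$.

\section{Preliminaries}

\subsection{A functional inequality}

\begin{lem} \label{AbsorbLem}
Let $F$ be as in Theorem \ref{MainRFG}. For each $K \in \mathbb{N}$
there is $C \in \mathbb{N}$ such that
$60^{Kn} F(Kn)^K \leq F(Cn)$ for all $n$.
\end{lem}

\begin{proof}
By (a), there is an integer $L \geq K$ with $60^{Kn} \leq F(Ln)$
for all $n$, so the left-hand side is at most $F(Ln)^{K+1}$.
We may round $C_2$ up to an integer. If $C_1^s \geq K+1$, then
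$s$ applications of (b) give $F(Ln)^{K+1} \leq F(C_2^s L n)$.
\end{proof}

\subsection{Residual finiteness growth}

Let $G$ be residually finite with finite generating set $S$, and write
$B_S(n)$ for the set of products of at most $n$ elements of
$S \cup S^{-1}$. Then $\mathcal{F}_G^S(n)$ is the least $d$ such that
each $e \neq g \in B_S(n)$ lies outside some normal subgroup of index
at most $d$. Deleting the word ``normal'' defines $\mathcal{D}_G^S(n)$.
Finally, $\mathcal{R}_G^S(n)$ is the least order of a quotient of $G$
into which $B_S(n)$ injects.
Clearly $\mathcal{F}_G^S(n) \leq \mathcal{R}_G^S(n)$.

\subsection{Wreath products}

Let $A=\Alt(5)$. This is a nonabelian simple group of order $60$,
generated by $a=(1\;2\;3)$ and $b=(1\;2\;3\;4\;5)$.
For $m \geq 2$ consider
\begin{equation*}
W = A \wr \mathbb{Z}/m = M \rtimes \langle t \rangle,
\qquad M = A^{\mathbb{Z}/m},
\end{equation*}
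where $t$ has order $m$ and shifts the co-ordinates of the
\emph{base group} $M$.
For $x \in A$ and $i \in \mathbb{Z}$, let $x^{(i)} \in M$ have entry
$x$ in position $i \bmod m$ and $e$ elsewhere, so that
$t x^{(i)} t^{-1} = x^{(i+1)}$.
Then $t$, $a^{(0)}$ and $b^{(r)}$ generate $W$, whatever the value
of $r$. Also $a^{(i)}$ and $b^{(j)}$ commute if and only if
$i \not\equiv j \pmod m$.

\begin{lem} \label{MinNormalLem}
The only nontrivial normal subgroup of $W$ contained in $M$
is $M$ itself.
\end{lem}

\begin{proof}
Let $N$ be such a subgroup, and take $h \in N$ with some entry
$h_i \neq e$. Choose $x \in A$ not commuting with $h_i$. Then
$[h,x^{(i)}] = [h_i,x]^{(i)}$ is a nontrivial element of $N$
in the $i$th copy of $A$. By simplicity $N$ contains that copy,
and conjugating by powers of $t$, it contains every copy.
\end{proof}

\section{Proofs of main results}

\subsection{Construction of the examples}

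For each integer $k \geq 0$, let $m_k$ be a positive multiple of
$2^{k+1}$, to be chosen later. Let $W_k = A \wr \mathbb{Z}/m_k$,
with base group $M_k$. Define three elements of $\prod_{k \geq 0} W_k$
by giving their $k$th co-ordinates:
\begin{equation*}
\tau_k = t, \qquad \alpha_k = a^{(0)}, \qquad \beta_k = b^{(2^k)}.
\end{equation*}
Put $T = \lbrace \tau,\alpha,\beta \rbrace$ and $G = \langle T \rangle$.
As a subgroup of a product of finite groups, $G$ is residually finite.
Each projection $\pi_k : G \rightarrow W_k$ is onto.
We regard $M_k$ as a subgroup of the product,
supported on the $k$th factor.

\begin{lem} \label{IsolateLem}
The commutator $g_k = [\tau^{2^k} \alpha \tau^{-2^k}, \beta]
\in B_T(4 \cdot 2^k+4)$ is a nontrivial element of $M_k$.
\end{lem}

\begin{proof}
We have $\pi_j(g_k) = [a^{(2^k)},b^{(2^j)}] \in M_j$, which is
nontrivial exactly when $m_j$ divides $2^k-2^j$. This holds for $j=k$.
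It fails for $j \neq k$, since then $2^k-2^j$ is not even
divisible by $2^{j+1}$.
\end{proof}

\begin{lem} \label{LocalLem}
Let $g \in B_T(n)$. If $\pi_k(g)=e$ for one $k$ with $2^k>n$,
then $\pi_k(g)=e$ for every such $k$.
\end{lem}

\begin{proof}
Take a word of length at most $n$ for $g$, and move the powers of
$\tau$ to the right:
\begin{equation*}
g = (\tau^{i_1} s_1 \tau^{-i_1}) \cdots
(\tau^{i_p} s_p \tau^{-i_p}) \, \tau^l,
\qquad s_1,\ldots,s_p \in \lbrace \alpha^{\pm 1},\beta^{\pm 1} \rbrace.
\end{equation*}
Here $\lvert l \rvert \leq n$. The $i_\nu$ are exponent sums of $\tau$
in prefixes of the word, so they lie in a set $I$ of $n+1$ consecutive
integers. For $i \in I$, let $u_i$ and $v_i$ be the total exponents of
$\alpha$ and of $\beta$ among the letters $s_\nu$ with $i_\nu = i$.

Suppose $2^k>n$. The sets $I$ and $I+2^k$ are disjoint, and both lie
in one block of $n+1+2^k \leq m_k$ consecutive integers.
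Their elements therefore give distinct positions modulo $m_k$, and
\begin{equation*}
\pi_k(g) = \Big( \prod_{i \in I}
\big(a^{(i)}\big)^{u_i} \big(b^{(i+2^k)}\big)^{v_i} \Big) \, t^l .
\end{equation*}
As $\lvert l \rvert < m_k$, this is trivial if and only if $l=0$,
every $u_i$ is divisible by $3$ and every $v_i$ is divisible by $5$.
These conditions do not involve $k$.
\end{proof}

\subsection{Bounds on residual finiteness growth}

\begin{propn} \label{LowerProp}
If $N \vartriangleleft G$ and $g_k \notin N$, then $G/N$ contains
a copy of $M_k$, a group of order $60^{m_k}$.
\end{propn}

\begin{proof}
Let $N$ be any normal subgroup of $G$.
An element $g \in G$ conjugates $M_k$ in the same way as $\pi_k(g)$,
and $\pi_k$ is onto, so $N \cap M_k$ is normal in $W_k$.
By Lemma \ref{MinNormalLem} it is trivial or equal to $M_k$.
Taking $N=G$ and using Lemma \ref{IsolateLem}, we find that
$M_k \leq G$. If $g_k \notin N$, then $N \cap M_k \neq M_k$,
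so the intersection is trivial and $M_k$ embeds in $G/N$.
\end{proof}

\begin{propn} \label{UpperProp}
If $e \neq g \in B_T(n)$ and $2^k>n$, then $\pi_j(g) \neq e$
for some $j \leq k$.
\end{propn}

\begin{proof}
Some $\pi_j(g)$ is nontrivial. If $j>k$, then $\pi_k(g)$ is
nontrivial too, by Lemma \ref{LocalLem}.
\end{proof}

We use the generating set $S = B_T(8)$, for which $B_S(n)=B_T(8n)$.
Its only purpose is to make the lower bounds hold from $n=1$ onwards.

\begin{thm} \label{MainTech}
For any nondecreasing $F : \mathbb{N} \rightarrow \mathbb{N}$,
the $m_k$ can be chosen so that
\begin{equation*}
F(n) \leq \mathcal{F}_G^S(n) \leq 60^{64n} F(16n)^2
\quad \text{for all } n \in \mathbb{N}.
\end{equation*}
\end{thm}

\begin{proof}
Let $m_k$ be the least positive multiple of $2^{k+1}$ with
$60^{m_k} \geq F(2^k)$. Then $60^{m_k - 2^{k+1}} \leq F(2^k)$, so
\begin{equation} \label{OrderIneq}
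\lvert W_k \rvert = m_k 60^{m_k} \leq 60^{2m_k}
\leq 60^{2^{k+2}} F(2^k)^2 .
\end{equation}
For the lower bound, choose $k$ with $n \leq 2^k \leq 2n-1$.
Then $g_k \in B_T(8n) = B_S(n)$, and Proposition \ref{LowerProp} gives
$\mathcal{F}_G^S(n) \geq 60^{m_k} \geq F(n)$.
For the upper bound, choose $k$ with $8n < 2^k \leq 16n$.
By Proposition \ref{UpperProp}, each nontrivial element of $B_S(n)$
survives in some $W_j$ with $j \leq k$, and
$\lvert W_j \rvert \leq 60^{64n}F(16n)^2$ by (\ref{OrderIneq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainRFG}]
Combine Theorem \ref{MainTech} with Lemma \ref{AbsorbLem} for $K=64$.
\end{proof}

This completes the proof of the main theorem.
The other two theorems follow from the same pair of propositions.

\begin{proof}[Proof of Theorem \ref{MainFull}]
Keep the same $m_k$, and choose $k$ with $16n < 2^k \leq 32n$.
If $g,h \in B_S(n)$ are distinct, then Proposition \ref{UpperProp}
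applies to $g^{-1}h \in B_T(16n)$. Hence $B_S(n)$ injects into
$W_0 \times \cdots \times W_k$, and by (\ref{OrderIneq}),
\begin{equation*}
\mathcal{R}_G^S(n) \leq 60^{2^{k+3}} \prod_{i=0}^k F(2^{k-i})^2 .
\end{equation*}
By (b) there is $s \in \mathbb{N}$ with $F(m)^2 \leq F(2^s m)$
for all $m \in \mathbb{N}$. Thus
$\log F(2^{k-i}) \leq 2^{-\lfloor i/s \rfloor} \log F(2^k)$.
Since $\sum_{i \geq 0} 2^{-\lfloor i/s \rfloor} = 2s$, we obtain
$\mathcal{R}_G^S(n) \leq 60^{256n} F(32n)^{4s}$,
and Lemma \ref{AbsorbLem} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainDiv}]
This time let $m_k$ be the least multiple of $2^{k+1}$ that is
at least $f(2^k)$.

Choose $k$ with $n \leq 2^k \leq 2n-1$, so that $g_k \in B_S(n)$.
Let $H \leq G$ have finite index $d$, with $g_k \notin H$.
The kernel of the action on $G/H$ omits $g_k$ and has index
dividing $d!$, so $2^{m_k}$ divides $d!$ by Proposition \ref{LowerProp}.
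The exponent of $2$ in $d!$ is
$\sum_{i \geq 1} \lfloor d/2^i \rfloor < d$.
Hence $\mathcal{D}_G^S(n) \geq m_k \geq f(n)$.

Now choose $k$ with $8n < 2^k \leq 16n$.
A nontrivial element of $B_S(n)$ survives in some $W_j$ with $j \leq k$.
The natural action of $W_j$ on
$\lbrace 1,\ldots,5 \rbrace \times \mathbb{Z}/m_j$ is faithful,
so the element lies outside the stabilizer in $G$ of some point.
Therefore
\begin{equation*}
\mathcal{D}_G^S(n) \leq 5 \max_{j \leq k} m_j
\leq 5\big(f(16n)+32n\big) \leq (5+10/c) f(16n).
\end{equation*}
Repeated use of $C_1 f(n) \leq f(C_2 n)$ absorbs the constant factor.
\end{proof}

\begin{rmrk} \normalfont
Like the groups in \cite{Brad}, $G$ is two-generated.
Indeed $\alpha$ and $\beta$ commute and have coprime orders,
so $G = \langle \tau, \alpha\beta \rangle$.
\end{rmrk}

\begin{rmrk} \label{NoRegRmrk} \normalfont
Hypothesis (b) can be dropped if, as in \cite{Darb}, we allow
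constant factors in the values of $F$ as well as in its argument.
Let $F$ be nondecreasing and satisfy (a). After replacing $F(n)$ by
$F(Kn)$ for a large $K$, we have $F(n) \geq 120^{4n}$ for all $n$.
Give up the divisibility condition on $m_k$, and let $m_k$ be the least
positive integer with $m_k 60^{m_k} \geq F(2^k)$. Then
\begin{equation*}
m_k \geq 2^{k+2} \quad \text{and} \quad
F(2^k) \leq \lvert W_k \rvert \leq 120 F(2^k).
\end{equation*}
Choose integers $r_k \in [2^k,2^{k+1})$ in turn, so that
$r_k \not\equiv r_j \pmod{m_j}$ for all $j<k$.
This is possible because at most $\sum_{j<k} 2^{k-j-1} < 2^k$
candidates are excluded. The same incongruence holds for $j>k$,
as then $0<r_k<r_j<m_j$.

Use $r_k$ in place of $2^k$ in the definitions of $\beta_k$ and $g_k$.
Then $g_k \in B_T(2^{k+3})$ is again a nontrivial element of $M_k$.
The proof of Lemma \ref{LocalLem} goes through with $I+r_k$ in place
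of $I+2^k$, because $n<r_k$ and $n+1+r_k \leq m_k$ whenever $n<2^k$.
So both propositions remain true.
Moreover, a normal subgroup $N$ omitting $g_k$ meets the normal
subgroup $M_k$ trivially, and so centralizes it.
The centralizer of $M_k$ in $W_k$ is trivial, so $N \leq \ker(\pi_k)$
and $\lvert G/N \rvert \geq \lvert W_k \rvert$.
It follows that
$F(n) \leq \mathcal{F}_G^T(16n)$ and
$\mathcal{F}_G^T(n) \leq 120 F(2n)$ for all $n$.
\end{rmrk}

\section{Final questions}

Our construction cannot produce subexponential growth, since
$m_k \geq 2^{k+1}$ and $g_k$ dies in every quotient of order less than
$60^{m_k}$. Hypothesis (b), however, is satisfied by functions such as
$2^{\lceil n^{\delta} \rceil}$ with $0<\delta<1$.
Vandeputte \cite{VanHall} has constructed a group whose residual
finiteness growth lies strictly between polynomial and exponential,
which suggests the following question.

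\begin{qu}
Does Theorem \ref{MainRFG} remain true without hypothesis (a)?
If so, is there a comparably short proof?
\end{qu}

\end{document}
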